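\documentclass[letterpaper,reqno,11pt]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tubes}{\mathbb{T}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{A short proof of the Katz--Zahl Kakeya estimate in four dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Katz and Zahl proved a Kakeya maximal function estimate in $\RR^4$ at dimension $3.049$, and the lower bound $3.059$ for the Hausdorff dimension of Besicovitch sets in $\RR^4$. We give a short proof of both statements, with both exponents replaced by $3.078$. We apply their planebrush directly to the original tubes, by following a random walk for three steps. The only result that we quote is the trilinear estimate of Guth and Zahl, which is also an input to the original proof.
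\end{abstract}

\section{Introduction}
Call a compact set $S\subset\RR^n$ a Besicovitch set if every direction is the direction of some unit segment in $S$. The Kakeya problem asks for lower bounds on the dimension of such sets. Its maximal function version asks for $L^p$ bounds on the overlap of thin tubes with separated directions. In $\RR^4$, Wolff \cite{W} reached dimension $3$, and Guth and Zahl \cite{GZ}, combined with \cite{Z1} or \cite{KR}, reached $3+1/40$. Katz and Zahl \cite{KZ} then obtained the exponents
\[
3+\frac{2195737-13925\sqrt{17665}}{6959096}=3.0495\ldots\qquad\text{and}\qquad 3+\frac{\sqrt{17665}-97}{600}=3.0598\ldots
\]
for the maximal function and for Hausdorff dimension, respectively. The purpose of this paper is to give a simpler proof of their theorem. It is contained in the following statement.

\begin{thm}\label{main}
Let $d_0=(37-3\sqrt{17})/8=3.0788\ldots$, let $1<d\leq d_0$, and let $\eps>0$. Every set $\tubes$ of $\delta$-tubes in $\RR^4$ with $\delta$-separated directions satisfies
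\begin{equation}\label{mainEq}
\Big\Vert\sum_{T\in\tubes}\chi_T\Big\Vert_{d/(d-1)}\leq C_\eps\,\delta^{1-4/d-\eps}.
\end{equation}
Moreover, the Hausdorff dimension of a Besicovitch set in $\RR^4$ is at least $d_0$.
\end{thm}

Here is the idea, in the model case where $\delta^{-3}$ tubes cover a set $E$ with multiplicity $\mu$, so that $|E|\sim1/\mu$. Put $\alpha=4-d_0$; we want $\mu\lesssim\delta^{-\alpha}$. In a worst example, a cap of radius $s$ contains the directions of at most about $s^\alpha\mu$ of the tubes through a typical point, since otherwise rescaling the cap would produce a worse example. Now fix an angle $\theta$. If the tubes through a typical point $x$ do not lie within angle $\theta$ of a plane $\Pi(x)$, then the trilinear estimate gives $\mu\lesssim\theta^{-1}\delta^{-3/4}$.

Suppose that they do. The hairbrush of a tube, meaning the union of the tubes that meet it, has volume about $\mu\delta^2$. The planebrush of $x$ is the union of the hairbrushes of the $\mu$ tubes through $x$. Let $\sigma\geq\theta$ measure how far $\Pi(x)$ and $\Pi(z)$ are from sharing a line, for a typical point $z$ of the planebrush. The tubes through $x$ whose hairbrushes contain $z$ have directions in a cap of radius $\theta/\sigma$. Hence the planebrush has volume at least about $(\sigma/\theta)^\alpha\mu\delta^2$. On the other hand, the planes $\Pi(z)$ lie within angle $\sigma$ of one hyperplane, so the planebrush has volume at most about $\sigma|E|$. Therefore $\mu\lesssim\theta^{\alpha/2}\delta^{-1}$. For $\theta=\delta^{\alpha-3/4}$ both bounds on $\mu$ equal $\delta^{-\alpha}$.

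The proof in \cite{KZ} first thickens the tubes to radius $\theta$. The thick tubes may be parallel, and one $\theta$-cube may carry many planes. These difficulties are handled there with a two-scale decomposition, random sampling, the X-ray estimate of \L aba and Tao \cite{LT}, and an iterated interpolation between several estimates. We never thicken the tubes, so we need none of these steps. The original proof also makes three reductions of two-ends type, for balls, for planes and for hyperplanes. We replace all three by H\"older's inequality and the fact that a walk can be reversed.

The exponents of Katz and Zahl have since been improved. For the maximal function, Borges, Chan, Chen, Liu, Xi and Zhan \cite{BCCLXZ} obtained $3.054$ and Moreira \cite{M} obtained $3.060$. For Hausdorff dimension, Moreira obtained $3.065$ and Rai Choudhuri \cite{RC} obtained $3.073$. These papers use the machinery of \cite{KZ} and add further ingredients. Wang and Zahl \cite{WZ} solved the dimension problem in $\RR^3$. More recently, OpenAI released a proof that Besicovitch sets in $\RR^4$ have dimension four \cite{O}, and a proof of the local smoothing conjecture, which implies the full maximal function conjecture; see \cite{XW} for an exposition. These last results are much stronger than Theorem \ref{main} and use quite different methods. We use nothing from them, and we claim no record exponent.

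\subsection{Attribution}
The planebrush is due to Katz and Zahl \cite{KZ}, and \cite{LRZ} explains it over finite fields. In particular, we take from them the idea of counting chains of points and tubes, and the observation that a planebrush with much overlap forces the directions toward a hyperplane. The division into a plany case and a trilinear case comes from \cite{GZ,KZ}. Lemma \ref{hairbrush} is the argument of C\'ordoba \cite{C} and Wolff \cite{W}. Lemma \ref{walks} is a case of the Blakley--Roy inequality \cite{BR}, with a standard proof. Rescaling caps and passing to extremal examples are familiar devices; see \cite{BG,KLT,WZ}. Our contribution is Proposition \ref{planebrush}, its proof by a reversible walk, and its combination with Lemma \ref{extremal}.

\section{Preliminaries and tools}

\subsection{Tubes, caps, and notation}
Throughout the paper,
\[
\alpha=4-d_0=\frac{3\sqrt{17}-5}{8}=0.921\ldots,\qquad p=\frac{d_0}{d_0-1},\qquad \gamma=\alpha(p-1)=3p-4.
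\]
Thus $p-1=1/(3-\alpha)$, and
\begin{equation}\label{numerology}
\frac\alpha2\Big(\alpha-\frac34\Big)=1-\alpha.
\end{equation}
We write $|X|$ for Lebesgue measure and $\#X$ for cardinality. For $0<\delta\leq1$ put $L=\log_2(2/\delta)$. The notation $X\lesssim Y$ or $X=O(Y)$ means $|X|\leq CY$, and $X\lessapprox Y$ means $X\leq CL^CY$, where $C$ is an absolute constant. If these symbols occur in the hypotheses of a statement, the constants in its conclusion may depend on those in the hypotheses.

Planes and hyperplanes are linear subspaces of $\RR^4$. A unit vector $v$ is \emph{$s$-close} to a subspace $V$ if $\dist(v,V)\leq s$. A plane is $s$-close to $V$ if all of its unit vectors are. Directions are unit vectors up to sign, so angles lie in $[0,\pi/2]$. An \emph{$s$-cap} is the set of directions within angle $s$ of a fixed direction.

By a $\delta$-tube $T$ we mean the set of points of $\RR^4$ within distance $\delta$ of a unit segment, and $v(T)$ is the direction of that segment. A set $\tubes$ of $\delta$-tubes is \emph{direction-separated} if any two of its tubes make an angle of at least $\delta$. We write $m_\tubes=\sum_{T\in\tubes}\chi_T$. We will use three elementary facts.
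\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} If $x,y\in T$, then $y-x$ is within $2\delta$ of a multiple of $v(T)$.
\item\label{T2} $|T\cap B(x,r)|\lesssim r\delta^3$, and $|T\cap T'|\lesssim\delta^4/(\delta+\angle(T,T'))$.
\item\label{T3} Let $\tubes$ be direction-separated and let $s,\phi\geq\delta$. Then $\#\tubes\lesssim\delta^{-3}$. At most $O(s\delta^{-3})$ of its directions are $s$-close to a given hyperplane. At most $O(\phi s^2\delta^{-3})$ of them lie in a given $\phi$-cap and are $s$-close to a given plane.
\end{enumerate}

\subsection{Counting walks of length three}

\begin{lem}\label{walks}
Let $0<|E|<\infty$ and let $W\colon E\times E\to[0,\infty)$ be bounded, measurable and symmetric. Then
\[
\frac1{|E|}\int_{E^4}W(x_1,x_2)W(x_2,x_3)W(x_3,x_4)\geq\Big(\frac1{|E|}\int_{E^2}W\Big)^3.
\]
\end{lem}
\begin{proof}
Let $w(x)=\int W(x,y)\,dy$. The function $W$ vanishes almost everywhere outside $\{w>0\}^2$. On that set, H\"older's inequality gives
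\[
\Big(\iint W\Big)^3\leq\iint w(x)W(x,y)w(y)\ \cdot\iint\frac{W(x,y)}{w(x)}\ \cdot\iint\frac{W(x,y)}{w(y)}.
\]
The first factor is the integral over $E^4$ in the statement. Each of the others is at most $|E|$.
\end{proof}

\subsection{Extremal sets of tubes}

\begin{defn}
For a non-empty direction-separated set $\tubes$ of $\delta$-tubes, let
\[
K(\tubes)=\frac{\delta^{\gamma}}{\delta^3\#\tubes}\int m_\tubes^p.
\]
We call $\tubes$ \emph{extremal} if $K(\tubes')\leq2K(\tubes)$ for every non-empty direction-separated set $\tubes'$ of $\delta'$-tubes with $\delta\leq\delta'\leq1$.
\end{defn}

The next lemma shows that in an extremal set, the directions through a typical point are spread out at every scale.

\begin{lem}\label{extremal}
Let $\tubes$ be an extremal set of $\delta$-tubes. There exist a number $\mu\geq1$, a set $E$ of positive measure, and for each $x\in E$ a set $\tubes^*(x)\subset\tubes$ of tubes containing $x$, with $\mu/2\leq\#\tubes^*(x)\leq2\mu$, that have the following properties.
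\begin{enumerate}[label=(\roman*)]
\item\label{exMass} $\int m_\tubes^p\lessapprox\mu^p|E|$.
\item\label{exCaps} If $x\in E$ and $s\geq\delta$, each $s$-cap contains the directions of $\lessapprox s^\alpha\mu$ tubes from $\tubes^*(x)$.
\item\label{exSub} If $\tubes'\subset\tubes$, then $|\{m_{\tubes'}\geq\mu/4\}|\lessapprox|E|\,\#\tubes'/\#\tubes$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $m_\tubes\lesssim\delta^{-3}$, there is a power of two $\mu\geq1$ for which $E_0=\{\mu\leq m_\tubes<2\mu\}$ satisfies $\int m_\tubes^p\lesssim L\mu^p|E_0|$. By extremality, each $\tubes'\subset\tubes$ obeys
\[
\int m_{\tubes'}^p\leq2\,\frac{\#\tubes'}{\#\tubes}\int m_\tubes^p.
\]
By Chebyshev's inequality, \ref{exMass} and \ref{exSub} now hold for any $E\subset E_0$ with $|E|\geq|E_0|/2$.

Suppose that the directions of $\tubes'\subset\tubes$ lie in an $s$-cap with center $e$, where $\delta\leq s\leq1$. Apply the linear map that fixes $e$ and dilates $e^\perp$ by $1/s$. The image of each tube of $\tubes'$ is covered by two $(\delta/s)$-tubes parallel to the image of its axis, and the new directions are $\gtrsim\delta/s$ separated. The new tubes can therefore be divided into $O(1)$ direction-separated sets. Applying extremality to each of them and undoing the map, we obtain
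\begin{equation}\label{rescale}
\int m_{\tubes'}^p\lesssim s^3K(\tubes)(\delta/s)^{3-\gamma}\,\#\tubes'=s^{\gamma}\,\frac{\#\tubes'}{\#\tubes}\int m_\tubes^p.
\end{equation}

For each power of two $s\in[\delta,1]$, choose a maximal $s$-separated set of directions $\omega$. Partition $\tubes$ into classes $\tubes_{s,\omega}$ by assigning each tube to a nearest $\omega$. The directions of each class lie in an $s$-cap, and each $s$-cap meets $O(1)$ classes. Let $m_{s,\omega}=m_{\tubes_{s,\omega}}$ and let $A\geq1$. Say that a tube $T\ni x$ is \emph{heavy at $x$} if it belongs to some class, at some scale, with $m_{s,\omega}(x)>As^\alpha\mu$. By \eqref{rescale} and the identity $\gamma=\alpha(p-1)$,
\[
\int\#\{T\text{ heavy at }x\}\,dx\leq\sum_{s,\omega}(As^\alpha\mu)^{1-p}\int m_{s,\omega}^p\lesssim L^2A^{1-p}\mu|E_0|.
\]
Choose $A\lessapprox1$ so that the left side is at most $\mu|E_0|/4$. Let $E$ be the set of $x\in E_0$ at which at most $\mu/2$ tubes are heavy. Then $|E|\geq|E_0|/2$. Let $\tubes^*(x)$ consist of the tubes containing $x$ that are not heavy at $x$. Each class $\tubes_{s,\omega}$ contains at most $As^\alpha\mu$ of these tubes, which gives \ref{exCaps}.
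\end{proof}

\section{Earlier Kakeya-type estimates in $\RR^4$}

\subsection{Wolff's hairbrush}
Let $\tubes$ be a direction-separated set of $\delta$-tubes. For $T\in\tubes$, the multiplicity of the hairbrush of $T$ at a point $z$ is
\[
h_T(z)=\#\{T''\in\tubes\colon z\in T'',\ T''\cap T\neq\emptyset\}.
\]

\begin{lem}\label{hairbrush}
Let $r,\rho\in(0,1]$ with $r\rho\geq20\delta$. Let $T,T'\in\tubes$ make an angle of at least $\rho$, and let $y\in T\cap T'$. Then
\[
\int_{T'\setminus B(y,r)}h_T\lesssim L\,\delta^3(r\rho)^{-2}.
\]
\end{lem}
\begin{proof}
Suppose that $T''$ contains a point $z\in T'\setminus B(y,r)$ and a point $y''\in T$. By \ref{T1}, the vector $z-y''$ is within $4\delta$ of a vector $t'v(T')+tv(T)$ with $|t'|\geq r-2\delta$. The latter vector has length at least $|t'|\sin\rho\geq\frac34r\rho$. Also, $z-y''$ is within $2\delta$ of a multiple of $v(T'')$. It follows that $v(T'')$ is $O(\delta/(r\rho))$-close to the plane spanned by $v(T)$ and $v(T')$.

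By \ref{T3}, at most $O(\phi\delta^{-1}(r\rho)^{-2})$ such tubes $T''$ satisfy $\delta+\angle(T',T'')\sim\phi$. By \ref{T2}, each of them meets $T'$ in measure $O(\delta^4/\phi)$. Now sum over the $O(L)$ dyadic values of $\phi$.
\end{proof}

\subsection{The trilinear estimate of Guth and Zahl}
The next theorem was proved in \cite{GZ} for tubes obeying the polynomial Wolff axioms, and the required form of those axioms was verified for direction-separated tubes in \cite{Z1,KR}. The statement below is the case $n=4$, $k=3$ of \cite[Theorem 1.3]{Z2}.

\begin{thm}\label{trilinear}
If $\tubes$ is a direction-separated set of $\delta$-tubes in $\RR^4$ and $\eps>0$, then
\[
\int\Big(\sum_{T_1,T_2,T_3\in\tubes}\chi_{T_1}\chi_{T_2}\chi_{T_3}\,|v(T_1)\wedge v(T_2)\wedge v(T_3)|^{12/13}\Big)^{13/27}\leq C_\eps\,\delta^{-1/3-\eps}(\delta^3\#\tubes)^{4/3}.
\]
\end{thm}

This estimate says nothing when the tubes through each point are coplanar. The next two sections treat tubes that are nearly coplanar at each point.

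\section{Quantitative transversality for planes}

\subsection{Two angles}
For planes $\Pi,\Pi'\subset\RR^4$, define
\begin{align*}
a(\Pi,\Pi')&=\max\{\dist(u,\Pi')\colon u\in\Pi,\ |u|=1\},\\
b(\Pi,\Pi')&=\min\{|u+u'|\colon u\in\Pi,\ u'\in\Pi',\ |u|^2+|u'|^2=1\}.
\end{align*}
Both quantities are symmetric and lie in $[0,1]$. The first is the sine of the larger principal angle between the planes, and it vanishes when they coincide. The second vanishes when they share a line.

\begin{lem}\label{twoPlanes}
Let $b=b(\Pi,\Pi')$. Then $b|u|\leq|u+u'|$ for all $u\in\Pi$ and $u'\in\Pi'$. Furthermore, $\Pi$ and $\Pi'$ are $b$-close to a common hyperplane.
\end{lem}
\begin{proof}
The first claim follows from the definition. For the second, note that $b$ is the least singular value of the addition map $\Pi\oplus\Pi'\to\RR^4$. Both spaces have dimension four, so $b$ is also the least singular value of the adjoint map. The adjoint sends a vector to its orthogonal projections onto $\Pi$ and $\Pi'$. Hence there is a unit vector $n$ whose two projections have length at most $b$, and we take the hyperplane $n^\perp$.
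\end{proof}

\subsection{Chains of planes}
We now show that if every three consecutive planes in a chain are close to a hyperplane, then one hyperplane works for the whole chain. For this, the angle $a$ between consecutive planes must not grow much along the chain.

\begin{lem}\label{threePlanes}
Let $\sigma>0$. Suppose that the planes $\Pi_1,\Pi_2,\Pi_3$ are $\sigma$-close to a common hyperplane, and that $a(\Pi_2,\Pi_3)\leq2a(\Pi_1,\Pi_2)+\sigma$. Then each unit vector $w\in\Pi_3$ has the form $u_1+u_2+O(\sigma)$, with $u_i\in\Pi_i$ and $|u_i|\lesssim1$.
\end{lem}
\begin{proof}
Let a bar denote orthogonal projection onto $\Pi_2^\perp$, and put $a=a(\Pi_1,\Pi_2)$. We have $|\bar w|\leq2a+\sigma$. If $a\leq10\sigma$, take $u_1=0$ and $u_2=w-\bar w$.

Otherwise $\sigma<a/10\leq1/10$. Choose a unit vector $u\in\Pi_1$ with $|\bar u|=a$, and let $n$ be a unit normal to the common hyperplane. Since $|n-\bar n|\leq\sigma$, we have
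\[
|\bar n|\geq9/10,\qquad|\bar n\cdot\bar u|\leq2\sigma,\qquad|\bar n\cdot\bar w|\leq2\sigma.
\]
Let $e$ be a unit vector orthogonal to $\bar n$ in the two-dimensional space $\Pi_2^\perp$. Then $\bar u$ is within $3\sigma$ of $(\bar u\cdot e)e$, and $\bar w$ is within $3\sigma$ of $(\bar w\cdot e)e$. In particular $|\bar u\cdot e|\geq a/2$, while $|\bar w\cdot e|\leq3a$. Thus $t=(\bar w\cdot e)/(\bar u\cdot e)$ satisfies $|t|\leq6$ and $|\bar w-t\bar u|\leq21\sigma$. Take $u_1=tu$, and let $u_2$ be the projection of $w-tu$ onto $\Pi_2$.
\end{proof}

\begin{lem}\label{fourPlanes}
Let $0<\theta\leq\sigma$ and $0<\rho\leq1$. Let $\Pi_1,\ldots,\Pi_4$ be planes. For $i=1,2,3$, let $v_i$ be a unit vector that is $\theta$-close to both $\Pi_i$ and $\Pi_{i+1}$. Suppose that for $i=1,2$,
\[
\angle(v_i,v_{i+1})\geq\rho,\qquad a(\Pi_{i+1},\Pi_{i+2})\leq2a(\Pi_i,\Pi_{i+1})+\theta,\qquad b(\Pi_i,\Pi_{i+2})\leq\sigma.
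\]
Then $\Pi_4$ is $O(\sigma/\rho)$-close to a hyperplane $H$ that depends only on $\Pi_1$ and $\Pi_2$.
\end{lem}
\begin{proof}
Let $H$ be the hyperplane given by Lemma \ref{twoPlanes} for $\Pi_1,\Pi_2$. We may assume that $\theta<\rho/10$, since otherwise the conclusion is trivial. Comparing the projections of $v_1$ onto $\Pi_1$ and $\Pi_2$ shows that $b(\Pi_1,\Pi_2)\lesssim\theta$. Hence both planes are $O(\theta)$-close to $H$.

Let $i\in\{1,2\}$. By Lemma \ref{twoPlanes}, $\Pi_i$ and $\Pi_{i+2}$ are $\sigma$-close to a hyperplane $H_i$. So $v_i$ and $v_{i+1}$ are $2\sigma$-close to $H_i$, and their projections onto $\Pi_{i+1}$ lie within $3\sigma$ of $H_i$. These projections have length at least $1/2$ and make an angle of at least $\rho/2$. Every unit vector of $\Pi_{i+1}$ is therefore a combination of them with coefficients $O(1/\rho)$. Thus $\Pi_i,\Pi_{i+1},\Pi_{i+2}$ are all $O(\sigma/\rho)$-close to $H_i$.

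Apply Lemma \ref{threePlanes} to $\Pi_2,\Pi_3,\Pi_4$ and then to $\Pi_1,\Pi_2,\Pi_3$. Each unit vector of $\Pi_4$ is then of the form $u_1+u_2+O(\sigma/\rho)$, with $u_i\in\Pi_i$ and $|u_i|\lesssim1$. Such a vector is $O(\sigma/\rho)$-close to $H$.
\end{proof}

\section{The planebrush argument for weakly plany tubes}
The following proposition is the main step of the proof. It concerns tubes of radius $\delta$ that are coplanar at each point only up to a larger angle $\theta$.

\begin{prop}\label{planebrush}
Let $\tubes$ be a direction-separated set of $\delta$-tubes, let $E\subset\RR^4$ have positive measure, and let $\mu\geq1$ be an integer. For each $x\in E$, let $\tubes(x)\subset\tubes$ be a set of exactly $\mu$ tubes containing $x$, and let $\Pi(x)$ be a plane, both depending measurably on $x$. Put
\[
\lambda=\frac{\mu|E|}{\delta^3\#\tubes},
\]
and let $\delta/\lambda\lesssim\theta\leq1$. Suppose that
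\begin{enumerate}[label=(\alph*)]
\item\label{hCaps} for $x\in E$ and $s\geq\delta$, each $s$-cap contains the directions of $\lessapprox s^\alpha\mu$ tubes from $\tubes(x)$;
\item\label{hSub} for each $\tubes'\subset\tubes$, we have $|\{x\in E\colon\tubes(x)\subset\tubes'\}|\lessapprox|E|\,\#\tubes'/\#\tubes$;
\item\label{hPlany} for $x\in E$ and $T\in\tubes(x)$, the vector $v(T)$ is $\theta$-close to $\Pi(x)$.
\end{enumerate}
Then
\begin{equation}\label{planebrushEq}
\mu\lessapprox\theta^{\alpha/2}\lambda^{-2}\delta^{-1}.
\end{equation}
\end{prop}

\begin{rem}
Without the factor $\theta^{\alpha/2}$, this is the multiplicity bound that corresponds to Wolff's maximal function estimate. No two-ends hypothesis is imposed.
\end{rem}

\begin{proof}
Define the shadings $Y(T)=\{x\in E\colon T\in\tubes(x)\}\subset T$. After removing a null set from $E$, we may assume that each non-empty shading has positive measure. We have $\sum_T|Y(T)|=\mu|E|=\lambda\delta^3\#\tubes$. In particular $\lambda\lesssim1$, and so $\theta\gtrsim\delta$.

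If $\lambda\lessapprox\delta$, then $\theta\gtrapprox1$ and \eqref{planebrushEq} follows from $\mu\lesssim\delta^{-3}$. We may therefore assume that
\begin{equation}\label{lambdaBig}
\lambda\geq C_0L^{C_0}\delta,
\end{equation}
where $C_0$ is a large constant that will be chosen in Step 2.

\medskip
\noindent\textbf{Step 1: a walk with three similar steps.}
Choose $x_1$ uniformly from $E$. For $i=1,2,3$, choose $T_i$ uniformly from $\tubes(x_i)$, and then choose $x_{i+1}$ uniformly from $Y(T_i)$. Write $\Pi_i=\Pi(x_i)$. The walk $(x_1,T_1,x_2,T_2,x_3,T_3,x_4)$ has density
\begin{equation}\label{density}
\frac1{|E|}\prod_{i=1}^3\frac{\chi_{Y(T_i)}(x_i)\,\chi_{Y(T_i)}(x_{i+1})}{\mu|Y(T_i)|}.
\end{equation}
Its distribution is thus unchanged when the walk is reversed. Each $x_i$ is uniform in $E$, and $T_i=T$ with probability $|Y(T)|/(\lambda\delta^3\#\tubes)$.

The \emph{type} of a pair $(x,y)\in E^2$ is the pair $(r,\tau)$ of powers of two with
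\[
r\leq\delta+|x-y|<2r,\qquad\tau\leq\theta+a(\Pi(x),\Pi(y))<2\tau.
\]
There are $O(L^2)$ possible types for $(x_1,x_2)$. Fix a type $(r,\tau)$ that has probability $\gtrsim L^{-2}$. Let
\[
W(x,y)=\sum_{T\in\tubes(x)\cap\tubes(y)}\frac1{\mu|Y(T)|}
\]
if $(x,y)$ has this type, and let $W(x,y)=0$ otherwise. Lemma \ref{walks} shows that with probability $\gtrsim L^{-6}$,
\begin{equation}\label{G1}
(x_1,x_2),\ (x_2,x_3)\ \text{and}\ (x_3,x_4)\ \text{all have type}\ (r,\tau).
\end{equation}
Reversal preserves the event \eqref{G1} and interchanges $b(\Pi_1,\Pi_3)$ with $b(\Pi_2,\Pi_4)$. So on at least half of this event we also have
\begin{equation}\label{G2}
b(\Pi_1,\Pi_3)\leq b(\Pi_2,\Pi_4).
\end{equation}
Fix $\eta\sim L^{-6}$ such that \eqref{G1} and \eqref{G2} hold together with probability at least $10\eta$.

\medskip
\noindent\textbf{Step 2: discarding degenerate walks.}
Write the bound in \ref{hCaps} as $As^\alpha\mu$, where $1\leq A\lessapprox1$. Set
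\[
\rho=(\eta/A)^{1/\alpha}\gtrapprox1,\qquad r_0=c\eta^2\lambda\gtrapprox\lambda,
\]
where $c>0$ is a small absolute constant, so that $\rho,r_0\leq1$. Choose $C_0$ in \eqref{lambdaBig} large enough that $r_0\rho\geq20\delta$. In particular $\rho\geq\delta$. Consider the conditions
\begin{align}
|Y(T_2)|,\ |Y(T_3)|&\geq\eta\lambda\delta^3,\label{G3}\\
\angle(T_1,T_2),\ \angle(T_2,T_3)&\geq\rho,\label{G4}\\
|x_4-x_3|&\geq r_0,\label{G5}\\
h_{T_2}(x_4)&\leq M,\label{G6}
\end{align}
where $M$ will be chosen in a moment. By the formula for the distribution of $T_i$, \eqref{G3} fails with probability at most $2\eta$. By \ref{hCaps}, the same is true of \eqref{G4}.

Now condition on the walk up to and including $T_3$, and suppose that \eqref{G3} and \eqref{G4} hold. The point $x_4$ is uniform in a subset of $T_3$ of measure at least $\eta\lambda\delta^3$. If $c$ is small, \ref{T2} shows that \eqref{G5} fails with probability at most $\eta$. By Lemma \ref{hairbrush} and Markov's inequality, the probability that \eqref{G5} holds and \eqref{G6} fails is
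\[
\lesssim\frac{L}{M\eta\lambda(r_0\rho)^2}.
\]
We make this probability at most $\eta$ by a choice of $M\lessapprox\lambda^{-3}$.

Thus \eqref{G1}--\eqref{G6} hold together with probability at least $4\eta$. By pigeonholing, there is a power of two $\sigma\in[\theta,2]$ such that with probability $\gtrapprox1$ they hold along with
\begin{equation}\label{G7}
\sigma/2<\theta+b(\Pi_2,\Pi_4)\leq\sigma.
\end{equation}
Call a walk \emph{good} if it satisfies \eqref{G1}--\eqref{G7}. Fix $(x_1,T_1,x_2)$ such that the conditional probability of a good walk is $\gtrapprox1$. From now on we consider only walks with this beginning.

\medskip
\noindent\textbf{Step 3: good walks end in a small set.}
For a good walk, Lemma \ref{fourPlanes} applies with $v_i=v(T_i)$. Indeed, its hypotheses follow from \ref{hPlany}, \eqref{G4}, \eqref{G1}, \eqref{G2} and \eqref{G7}. The resulting hyperplane $H$ is the same for all good walks, because $\Pi_1$ and $\Pi_2$ are fixed.

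By \ref{hPlany} we conclude that $\tubes(x_4)\subset\tubes'$, where $\tubes'$ is the set of tubes whose directions are $C\sigma/\rho$-close to $H$ and $C$ is an absolute constant. By \ref{T3}, $\#\tubes'\lessapprox\sigma\delta^{-3}$. Hence every good walk ends in the set $Z=\{z\in E\colon\tubes(z)\subset\tubes'\}$, and \ref{hSub} gives
\begin{equation}\label{sizeZ}
|Z|\lessapprox\frac{\sigma|E|}{\delta^3\#\tubes}=\frac{\sigma\lambda}{\mu}.
\end{equation}

\medskip
\noindent\textbf{Step 4: few good walks end at a given point.}
Fix $z\in Z$ and consider a good walk with $x_4=z$. By \eqref{G1} and \eqref{G5} we have $r\geq r_0/2\geq10\delta$. Then \eqref{G1} and \ref{T1} give
\[
z-x_2=t\,v(T_2)+t'v(T_3)+O(\delta),\qquad|t|\sim|t'|\sim r.
\]
Let $u$ be the projection of $t\,v(T_2)$ onto $\Pi_2$, and let $u'$ be the projection of $t'v(T_3)$ onto $\Pi(z)$. By \ref{hPlany}, these projections move the vectors by $O(\theta r)$. Since $\delta\lesssim\theta\lambda\lessapprox\theta r$, we obtain
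\[
|z-x_2-u-u'|\lessapprox\theta r.
\]
Take a second good walk ending at $z$, and mark its data with tildes. Subtracting, we get $|(u-\tilde u)+(u'-\tilde u')|\lessapprox\theta r$. By Lemma \ref{twoPlanes},
\[
b(\Pi_2,\Pi(z))\,|u-\tilde u|\lessapprox\theta r.
\]
We also have $\theta|u-\tilde u|\lesssim\theta r$. Adding these two bounds and using \eqref{G7} gives $|u-\tilde u|\lessapprox\theta r/\sigma$. Therefore $|t\,v(T_2)-\tilde t\,v(\tilde T_2)|\lessapprox\theta r/\sigma$, and so $\angle(T_2,\tilde T_2)\lessapprox\theta/\sigma$.

Since $\theta/\sigma\gtrsim\delta$, hypothesis \ref{hCaps} shows that $\lessapprox(\theta/\sigma)^\alpha\mu$ tubes occur as $T_2$ in a good walk ending at $z$. For each of them, \eqref{G6} leaves at most $M$ choices for $T_3$. Thus the set $P(z)$ of pairs $(T_2,T_3)$ that occur in good walks ending at $z$ satisfies
\begin{equation}\label{sizeP}
\#P(z)\lessapprox(\theta/\sigma)^\alpha\mu\lambda^{-3}.
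\end{equation}

\medskip
\noindent\textbf{Step 5: conclusion.}
The point $x_3$ lies in $T_2\cap T_3$. For a good walk this set has measure $\lessapprox\delta^4$, by \eqref{G4} and \ref{T2}. We now bound the conditional probability of a good walk using \eqref{density}, \eqref{G3}, \eqref{sizeZ} and \eqref{sizeP}:
\[
1\lessapprox\int_Z\ \sum_{(T_2,T_3)\in P(z)}\frac{|T_2\cap T_3|}{\mu^2|Y(T_2)||Y(T_3)|}\,dz
\lessapprox\frac{\sigma\lambda}{\mu}\cdot\Big(\frac\theta\sigma\Big)^\alpha\frac{\mu}{\lambda^3}\cdot\frac{\delta^4}{\mu^2\lambda^2\delta^6}
=\frac{\sigma^{1-\alpha}\theta^\alpha}{\mu^2\lambda^4\delta^2}.
\]
Since $\sigma\leq2$ and $\alpha<1$, this proves \eqref{planebrushEq}.
\end{proof}

\section{The maximal function estimate in $\RR^4$}
We first combine Theorem \ref{trilinear} with Proposition \ref{planebrush} to control extremal sets. Theorem \ref{main} will then follow by routine arguments.

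\begin{lem}\label{extremalBound}
If $\tubes$ is an extremal set of $\delta$-tubes, then $K(\tubes)\leq C_\eps\delta^{-\eps}$ for every $\eps>0$.
\end{lem}
\begin{proof}
The bound $m_\tubes\lesssim\delta^{-3}$ gives $K(\tubes)\lesssim\delta^{-1}$, so we may assume that $\delta$ is small. Take $\mu$, $E$ and $\tubes^*(x)$ from Lemma \ref{extremal}, and put $\lambda=\mu|E|/(\delta^3\#\tubes)$. By part \ref{exMass} of that lemma,
\[
K(\tubes)\lessapprox\delta^\gamma\lambda\mu^{p-1}=(\delta^\alpha\lambda^{3-\alpha}\mu)^{p-1}.
\]
It is therefore enough to show that for every $\eps>0$,
\begin{equation}\label{goal}
\mu\lessapprox C_\eps\,\lambda^{\alpha-3}\delta^{-\alpha-\eps}.
\end{equation}
If $\lambda\leq\delta$, this follows from $\mu\lesssim\delta^{-3}$. Otherwise, set
\[
\theta=(\delta/\lambda)^{\alpha-3/4}\in[\delta/\lambda,1].
\]
Call $x\in E$ \emph{plany} if there is a plane $\Pi(x)$ such that at least half of the tubes in $\tubes^*(x)$ have directions $\theta$-close to $\Pi(x)$. We let all choices depend only on the set of tubes that contain $x$, so they are measurable.

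\medskip
\noindent\textbf{Case 1: the plany points have measure at least $|E|/2$.}
For each plany $x$, let $\tubes(x)$ consist of $\lceil\mu/4\rceil$ tubes from $\tubes^*(x)$ whose directions are $\theta$-close to $\Pi(x)$. Apply Proposition \ref{planebrush} to the set of plany points. The parameters $\mu$ and $\lambda$ have changed only by bounded factors, and hypotheses \ref{hCaps} and \ref{hSub} follow from parts \ref{exCaps} and \ref{exSub} of Lemma \ref{extremal}. Using \eqref{numerology}, we obtain
\[
\mu\lessapprox\theta^{\alpha/2}\lambda^{-2}\delta^{-1}=(\delta/\lambda)^{1-\alpha}\lambda^{-2}\delta^{-1}=\lambda^{\alpha-3}\delta^{-\alpha}.
\]

\noindent\textbf{Case 2: the other points of $E$ have measure at least $|E|/2$.}
Since $\delta$ is small, Lemma \ref{extremal}\ref{exCaps} provides $\rho\in[\delta,1]$ with $\rho\gtrapprox1$ such that, for all $x\in E$, no $\rho$-cap contains the directions of more than half of $\tubes^*(x)$. Suppose that $x$ is not plany, and choose any $T_1\in\tubes^*(x)$. At least half of the tubes $T_2\in\tubes^*(x)$ make an angle greater than $\rho$ with $T_1$. For each of these, at least half of the tubes $T_3\in\tubes^*(x)$ have a direction that is not $\theta$-close to the span of $v(T_1)$ and $v(T_2)$. We have found $\gtrsim\mu^3$ triples of tubes through $x$ with
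\[
|v(T_1)\wedge v(T_2)\wedge v(T_3)|\geq\theta\sin\rho\gtrapprox\theta.
\]
Since $\delta^3\#\tubes\lesssim1$, Theorem \ref{trilinear} gives
\[
|E|\,\mu^{13/9}\theta^{4/9}\lessapprox C_\eps\,\delta^{-1/3-4\eps/9}\,\delta^3\#\tubes.
\]
In other words, $\lambda(\mu\theta)^{4/9}\lessapprox C_\eps\delta^{-1/3-4\eps/9}$. With a new value of $C_\eps$, this reads
\[
\mu\lessapprox C_\eps\,\theta^{-1}\lambda^{-9/4}\delta^{-3/4-\eps}=C_\eps\,\lambda^{\alpha-3}\delta^{-\alpha-\eps}.
\]
So \eqref{goal} holds in both cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\tubes$ be a non-empty direction-separated set of $\delta$-tubes. Consider the supremum of $K(\tubes')$ over all non-empty direction-separated sets $\tubes'$ of $\delta'$-tubes with $\delta\leq\delta'\leq1$. It is finite, since $K(\tubes')\lesssim1/\delta'$. A set $\tubes'$ that attains at least half of the supremum is extremal. By Lemma \ref{extremalBound},
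\[
K(\tubes)\leq2K(\tubes')\leq2C_\eps(\delta')^{-\eps}\leq2C_\eps\delta^{-\eps}.
\]
Since $\gamma=3p-4$ and $\delta^3\#\tubes\lesssim1$, this gives $\int m_\tubes^p\lesssim C_\eps\delta^{4-3p-\eps}$. Now let $1<d\leq d_0$ and $q=d/(d-1)\geq p$. Using $m_\tubes\lesssim\delta^{-3}$, we get $\int m_\tubes^q\leq C^qC_\eps\delta^{4-3q-\eps}$. Taking $q$-th roots proves \eqref{mainEq}, because $4/q-3=1-4/d$.

The statement about Hausdorff dimension is a standard consequence, which we include for completeness. Cover a Besicovitch set $S$ by countably many balls with radii $r_j\leq1/4$. For $k\geq2$, let $N_k$ be the number of balls with $2^{-k-1}<r_j\leq2^{-k}$, and let $U_k$ be their union. Since $\sum_{k\geq2}k^{-2}<1$, each unit segment in $S$ meets some $U_k$ in length at least $k^{-2}$. For the same reason, there is one value of $k$ for which the directions of such segments have normalized outer measure at least $k^{-2}$.

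Put $\delta=2^{-k}$. Choose $\gtrsim k^{-2}\delta^{-3}$ of these segments with $\delta$-separated directions, and let $\tubes$ be the set of their $\delta$-neighborhoods. If $U$ is the $\delta$-neighborhood of $U_k$, then $|U|\lesssim N_k\delta^4$, and $|T\cap U|\gtrsim k^{-2}\delta^3$ for each $T\in\tubes$. By H\"older's inequality and \eqref{mainEq},
\[
k^{-4}\lesssim\int_Um_\tubes\lesssim C_\eps(N_k\delta^4)^{1/d_0}\delta^{1-4/d_0-\eps}=C_\eps N_k^{1/d_0}\,2^{-k(1-\eps)}.
\]
Given $0<s<d_0$, choose $\eps$ with $s<d_0(1-\eps)$. Then $\sum_jr_j^s\geq N_k2^{-(k+1)s}$ is bounded below by a positive constant that depends only on $s$. Hence $S$ has Hausdorff dimension at least $d_0$.
\end{proof}

\end{document}
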